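# Wald Inference for Misspecified Contextual Bandits without Policy Convergence: A Sharp Logarithmic Threshold and Universal Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Contextual bandit algorithms usually run on a working model that is wrong, and their policies may then fail to converge. This failure has been regarded as the main obstacle to ordinary confidence intervals. We show that non-convergence can be arbitrarily complicated and yet harmless. With only two arms and a misspecified linear model, LinUCB, Thompson sampling and $\epsilon$-greedy can follow any prescribed smooth dynamical system, including limit cycles and chaos. In these same environments, the unmodified inverse-probability-weighted Wald interval is asymptotically exact.

Validity is governed instead by how quickly the algorithm amplifies noise. If its Lipschitz constant is $o(\log T)$, an experiment of length $T$ agrees, outside a vanishing fraction of rounds, with a nonadaptive experiment designed after a short pilot. The threshold is sharp. Boltzmann exploration gives valid Wald inference in every environment at all inverse temperatures $o(\log T)$, and can fail at $c\log T$ for every $c>0$. For LinUCB, Thompson sampling and $\epsilon$-greedy, inference is exact on the event that the estimates eventually avoid ties, and this exception cannot be removed.

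## 1 Introduction

Adaptive experiments are now routine in mobile health, advertising and education. Many are run by a contextual bandit algorithm that fits a simple reward model and favors the arm with the best prediction. When the model is misspecified, the fit depends on which contexts each arm has received, and that allocation depends on earlier fits. Nothing forces this loop to settle.

Guo and Xu [1] developed a general framework for inference in this setting. Their inverse-probability-weighted Z-estimator (IPW-Z) is asymptotically normal when the policy converges to a deterministic limit. They showed numerically that LinUCB can violate this condition, and they recommended algorithms with built-in convergence. For Boltzmann exploration with ridge regression, their guarantee needs a temperature high enough to make the dynamics a contraction. Two questions remain: **what can a standard algorithm do under misspecification, and when does its behavior invalidate the usual confidence interval?**

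We find that a standard algorithm can do essentially anything, and that validity has little to do with convergence. An algorithm based on running averages evolves on the time scale $\log t$. The last 99% of an experiment therefore occupies a time interval of fixed length $\log 100$, while the noise entering during that interval tends to zero. Even a chaotic trajectory can be forecast over such an interval. The variance of the estimator is thus determined before almost all of its noise arrives, and studentization works. The forecast breaks down only if noise of size $T^{-1/2}$ becomes macroscopic in bounded time. This takes an amplification rate of order $\log T$.

### 1.1 Our Contributions

- **Inference without convergence.** We couple a broad class of adaptive experiments with nonadaptive ones (Theorem 3.1). We deduce that the original IPW-Z estimator and sandwich variance give exact Wald inference (Theorem 3.2). No limit of the policy or of the variance, deterministic or random, is assumed.
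- **A sharp threshold.** Boltzmann schedules with inverse temperature at most $\ell_T$ are valid in all environments if and only if $\ell_T=o(\log T)$ (Theorem 4.1).
- **Guarantees for discontinuous algorithms.** LinUCB, Thompson sampling and $\epsilon$-greedy are valid on the event that they eventually avoid ties (Theorem 4.2). This event has probability one in natural settings with arbitrary misspecification (Corollary 4.3). At a tie, LinUCB provably fails (Proposition 4.4).
- **Universality.** These three algorithms can realize any smooth flow in a two-armed environment with i.i.d. bounded data, while Wald inference stays exact (Theorem 5.1).

### 1.2 Related work

Guarantees for unmodified estimators usually assume that the design stabilizes around a deterministic sequence. Examples are the condition of Lai and Wei [3], policy convergence [1], scaled inverse-propensity convergence [2], and directional stability [4]. The last two accommodate vanishing exploration, which we do not treat. Classical martingale theory also allows the variance to have a random limit [5, Chapter 3]. None of these conditions describes a policy that keeps moving forever along a random trajectory.

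A second line of work changes the estimator by stabilizing its conditional variance [6, 7, 8]. We leave the estimator unchanged, and the analyst needs only the logged propensities. Failures of normality at zero margin are known for batched bandits [9]. Saco [10] states a studentized limit theorem for doubly robust scores with no stabilization condition. Theorem 4.1(ii) and Proposition 4.4 show that martingale structure and overlap alone are not sufficient for such a conclusion.

Cycles in misspecified learning go back to Nyarko [11]. Esponda, Pouzo and Yamamoto [12] describe action frequencies by a differential inclusion, and Dai, Chen and Qian [13] analyze Thompson sampling over finite model classes. Our universality theorem is in the spirit of Smale's theorem on competing species [14]. We use the standard ODE method and its argument for reaching attractors with positive probability [15]. We also use the classical Hamiltonian lift of a vector field and Fourier representations by ridge functions [16].

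**Section layout.** Section 2 sets up the problem, and Section 3 gives the general guarantees. Section 4 treats standard algorithms. Section 5 constructs environments with arbitrary dynamics. All proofs are in the appendices.

## 2 Problem Setup

Let $(X_t,Y_t(1),\dots,Y_t(K))$ be i.i.d., and let $\mathcal H_t$ be generated by $(X_k,A_k,Y_k)_{k\le t}$. The algorithm keeps an $\mathbb R^m$-valued summary statistic $S_t$, with $S_0$ deterministic. Round $t$ has three steps.

- **Context:** $X_t$ is revealed.
- **Action selection:** $A_t$ is drawn from $\pi_t(\cdot\mid X_t):=\pi_t(\cdot\mid X_t;S_{t-1})$.
- **Outcome and update:** $Y_t=Y_t(A_t)$ is observed, and
$$S_t=S_{t-1}+t^{-1}u_t(S_{t-1};X_t,A_t,Y_t).\tag{1}$$

The measurable maps $\pi_t$ and $u_t$ are deterministic and may depend on the horizon $T$. Form (1) includes running averages and stochastic gradient descent with steps of order $1/t$.

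**Assumption 1 (Randomization).** Actions are drawn with fresh randomness that is independent of the contexts and potential outcomes.

**Assumption 2 (Minimum sampling probability).** $\pi_t(a\mid x;s)\ge\pi_{\min}>0$ for all $t,a,x,s$.

### 2.1 Inference Targets

As in [1], the target $\theta_a^*$ solves $\mathbb E\,g_a(X,Y(a);\theta_a^*)=0$ for a known score $g_a$. This covers best linear predictors, regression with noisy contexts, and off-policy values.

**Assumption 3 (Score).** For each arm $a$:

1. $\theta_a^*$ is interior to a closed ball $\Theta$ and is the only root in $\Theta$.
2. $g_a$ is continuously differentiable in $\theta$, and $\mathbb E\|g_a(\theta_a^*)\|^2+\mathbb E\sup_\Theta\|\nabla g_a\|^2<\infty$.
3. $J_a=\mathbb E\nabla g_a(\theta_a^*)$ and $\mathbb E[g_ag_a^\top(\theta_a^*)]$ are nonsingular.

Put $w_{a,t}=1\{A_t=a\}/\pi_t(a\mid X_t)$. The IPW-Z estimator is any $\hat\theta_a\in\Theta$ satisfying
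$$\frac1T\sum_{t\le T}w_{a,t}\,g_a(X_t,Y_t;\hat\theta_a)=o_p(T^{-1/2}).$$
Its sandwich variance is $\hat\Sigma_a=\hat J_a^{-1}\hat I_a\hat J_a^{-\top}$, where
$$\hat J_a=\frac1T\sum_{t\le T}w_{a,t}\nabla g_a(X_t,Y_t;\hat\theta_a),\qquad \hat I_a=\frac1T\sum_{t\le T}w_{a,t}^2\,g_ag_a^\top(X_t,Y_t;\hat\theta_a).$$
Stack the arms, and let $\hat\Sigma$ be the resulting block-diagonal matrix. For a fixed matrix $\Lambda$ of full row rank, the Wald statistic is
$$W_T=\sqrt T\,(\Lambda\hat\Sigma\Lambda^\top)^{-1/2}\Lambda(\hat\theta-\theta^*).$$

### 2.2 Challenge

The weighted scores are martingale differences under any policy, but their conditional variances depend on the policy. Dividing by an estimate of the realized variance is not enough when that variance is correlated with the martingale. We must rule out this correlation without assuming that the variance converges.

## 3 Statistical Inference Guarantees

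Define the mean update $F_t(s)=\mathbb E\sum_a\pi_t(a\mid X;s)\,u_t(s;X,a,Y(a))$.

**Definition 1 (Regularity).** Let $\mathcal K\subset\mathbb R^m$ be nonempty and closed, $L\ge1$ and $\eta\ge0$. The algorithm is *$(L,\eta)$-regular on $\mathcal K$* if, for all $\sqrt T<t\le T$ and $s,s'\in\mathcal K$,
$$\mathbb E\sum_a\pi_t(a\mid X;s)\|u_t(s;X,a,Y(a))\|^2\le L^2,$$
$$\|F_t(s)-F_t(s')\|+\mathbb E\|\pi_t(\cdot\mid X;s)-\pi_t(\cdot\mid X;s')\|_1\le L\|s-s'\|+\eta.$$
We write $\mathcal G_T=\{S_t\in\mathcal K\text{ for all }\sqrt T\le t\le T\}$.

**Remark 1.** No contraction is required, so $L$ may be large. Continuity is needed only after averaging over contexts, which admits argmax rules. The slack $\eta$ absorbs confidence bonuses and posterior noise.

**Theorem 3.1 (Reduction to a nonadaptive experiment).** *Suppose Assumption 1 holds and the algorithm is $(L,\eta)$-regular on $\mathcal K$. Let $\sqrt T\le n<T$. On an extended probability space there are $\mathcal H_n$-measurable policies $\pi_t^\circ$ and actions $A_t^\circ$, for $n<t\le T$, with the following properties.*

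*(i) Given $\mathcal H_n$, the rounds $(X_t,A_t^\circ,Y_t(A_t^\circ))$ are independent and follow the policies $\pi_t^\circ$.*

*(ii) For every $n<t\le T$,*
$$\mathbb P(A_t\ne A_t^\circ,\ \mathcal G_T)\le\Delta:=\eta+2L\Big(\frac Tn\Big)^{2L}\Big(\frac{2L}{\sqrt n}+\eta\log\frac Tn\Big).$$

The bound depends on the environment and the dimension only through $L$ and $\eta$. Suppose $L=o(\log T)$ and $\eta=O(T^{-\nu})$, where without loss of generality $0<\nu\le1/4$. Then
$$n=\lceil T^{1-\nu/(4L)}\rceil\quad\text{gives}\quad n=o(T),\qquad \Delta=O(T^{-\nu/2}\log^2T).\tag{2}$$

**Theorem 3.2 (Wald inference without convergence).** *Suppose Assumptions 1–3 hold. At horizon $T$, let the algorithm be $(L_T,\eta_T)$-regular on a set $\mathcal K_T$, with $L_T=o(\log T)$ and $\eta_T=O(T^{-\nu})$ for some $\nu>0$. If $\mathbb P(\mathcal G_T)\to1$, then*
$$W_T\xrightarrow{d}N\sim\mathcal N(0,I).$$
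*More generally, for every bounded Lipschitz function $\psi$, uniformly over $B\in\mathcal H_{\lfloor\sqrt T\rfloor}$,*
$$\big|\mathbb E[1_B\{\psi(W_T)-\mathbb E\psi(N)\}]\big|\le2\|\psi\|_\infty\,\mathbb P(B\setminus\mathcal G_T)+o(1).\tag{3}$$

*Comparison to prior work.* The estimator and variance formula are those of [1]. The difference is that $\sqrt T(\hat\theta-\theta^*)$ need not have a limit law and $\hat\Sigma$ need not converge. Only the studentized statistic converges, and that is all a confidence interval needs.

## 4 Guarantees for Standard Algorithms

We consider a linear working model with features $\phi(x,a)$. The *disjoint model* of [1] takes $\phi(x,a)=e_a\otimes x$, so that each arm has its own coefficient $\beta_a$. With $\phi_k=\phi(X_k,A_k)$ and $\lambda>0$, set
$$\hat G_t=\frac1t\sum_{k\le t}\phi_k\phi_k^\top,\qquad \hat b_t=\frac1t\sum_{k\le t}\phi_kY_k,\qquad \hat\beta_t=(\hat G_t+\lambda I/t)^{-1}\hat b_t.$$
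Then $S_t=(\hat G_t,\hat b_t)$ has the form (1). As in [1], action probabilities are *clipped* by Euclidean projection onto $\{p:\sum_ap_a=1,\ p_a\ge\pi_{\min}\}$, where $\pi_{\min}<1/K$. This projection is Lipschitz.

**Assumption 4 (Working model).** The features and $\mathbb E[Y(a)^2\mid X]$ are bounded, and $\sum_a\mathbb E[\phi(X,a)\phi(X,a)^\top]\succ0$.

Assumptions 1–4 are in force throughout this section. The mean rewards $\mu_a(x)=\mathbb E[Y(a)\mid X=x]$ are otherwise arbitrary.

Our counterexamples use the following *two-context design*. There are two arms, $X$ is uniform on $\{-1,1\}$, and $e$ is an independent random sign. The model is disjoint, and $W_T$ is the Wald statistic for the slope of arm 1, with score $x(y-x\theta)$.

### 4.1 Boltzmann exploration

Boltzmann exploration clips the probabilities proportional to $\exp\{\ell_{t,T}\,\phi(x,a)^\top\hat\beta_{t-1}\}$, where the inverse temperatures $\ell_{t,T}\ge0$ are deterministic.

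**Theorem 4.1 (Sharp threshold).**

*(i) If $\max_{t\le T}\ell_{t,T}=o(\log T)$, then $W_T\xrightarrow d\mathcal N(0,I)$ in every environment.*

*(ii) Take the two-context design with $Y(1)=Y(2)=1+e\,1\{X=1\}$. For every $c>0$ and $z\in\mathbb R$ there is $\varepsilon\in(0,1)$ with the following property. If $\ell_{t,T}=0$ for $t\le\varepsilon T$ and $\ell_{t,T}=\ell_T\ge c\log T$ afterwards, then*
$$\limsup_T\,\mathbb P(W_T\le z)<\Phi(z),$$
*where $\Phi$ is the standard normal distribution function.*

Part (i) covers every fixed temperature, and also slow annealing towards the greedy rule. In part (ii), the one-sided test exceeds its nominal size after an ordinary burn-in phase. The proof also applies along subsequences. Hence all schedules bounded by $\ell_T$ are valid in all environments exactly when $\ell_T=o(\log T)$.

**Remark 2.** The logarithmic threshold is caused by misspecification. Under a correct model, $\hat\beta_t$ stays within $O_p(t^{-1/2})$ of the truth, so inverse temperatures $o(\sqrt T)$ keep the policy near a deterministic one. Under a wrong model, the allocation feeds back into the mean of the estimate, and noise can grow exponentially.

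### 4.2 LinUCB, Thompson sampling and $\epsilon$-greedy

Let $\Xi_t=\lambda I+(t-1)\hat G_{t-1}$. An *index algorithm* maximizes $\phi^\top\hat\beta_{t-1}+\iota_t$ over the arms, where $\phi=\phi(X_t,a)$. It breaks ties uniformly and clips the resulting probabilities. We consider three choices:

- **LinUCB:** $\iota_t=\alpha_t(\phi^\top\Xi_t^{-1}\phi)^{1/2}$.
- **Thompson sampling:** $\iota_t=\alpha_t\phi^\top\Xi_t^{-1/2}N_t$, with $N_t$ standard Gaussian.
- **$\epsilon$-greedy:** $\iota_t=0$, so that $\epsilon=K\pi_{\min}$.

Here $\alpha_t\ge0$ is deterministic and does not depend on $T$. We assume $\alpha_t=O(t^{1/2-\nu})$ for some $\nu\in(0,1/2]$, which includes all polylogarithmic choices.

Call $\beta$ *tie-free* if there is a constant $C$ such that, for all $\beta'$ in a neighborhood of $\beta$,
$$\mathbb P\big(|\{\phi(X,a)-\phi(X,b)\}^\top\beta'|\le r\big)\le Cr\qquad(a\ne b,\ r>0).$$
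With finitely many contexts, this says that no context is tied. Call contexts *continuous* if $X$ has a bounded density, or if $X=(1,X')$ and $X'$ has one. In the disjoint model with continuous contexts, $\beta$ is tie-free whenever the $\beta_a$ are distinct.

Let $\mathcal E$ be the event that every limit point of $(\hat\beta_t)$ is tie-free.

**Theorem 4.2.** *For any index algorithm, let $B\subset\mathcal E$ be an event in $\sigma(\bigcup_t\mathcal H_t)$ with $\mathbb P(B)>0$. Then $W_T\xrightarrow d\mathcal N(0,I)$ conditionally on $B$.*

Coverage is therefore correct separately for each long-run behavior of the algorithm. In the LinUCB example of [1], the theorem applies on the runs whose two slopes stay apart, whichever mode they select. A pooled histogram of the estimator mixes runs with different variances, so its non-normality does not by itself imply miscoverage.

**Corollary 4.3.** *In each of the following cases $\mathbb P(\mathcal E)=1$, and hence $W_T\xrightarrow d\mathcal N(0,I)$.*

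*(a) Each difference $\phi(X,a)-\phi(X,b)$, $a\neq b$, has a bounded density. The mean rewards and one feature coordinate $\phi^{(j)}$ are nonnegative, and $\mathbb E[\phi^{(j)}(X,a)Y(a)]>0$ for some $a$.*

*(b) The model is disjoint, the contexts are continuous, and there are vectors $\beta_a^*$ such that, with $r_a=\mu_a(X)-X^\top\beta_a^*$,*
$$\|X^\top(\beta_a^*-\beta_b^*)\|_{L^2}>\pi_{\min}^{-1/2}\big(\|r_a\|_{L^2}+\|r_b\|_{L^2}\big)\qquad(a\ne b).$$

Case (a) is the usual setting of arm-specific features with rewards such as clicks. It places no limit on the misspecification. In general, however, ties must be excluded.

**Proposition 4.4.** *In the two-context design with $Y(1)=Y(2)=e\,1\{X=1\}$, the statistic $W_T$ under LinUCB does not converge to $\mathcal N(0,1)$.*

**Remark 3.** We do not classify the behavior of $W_T$ outside $\mathcal E$. We also leave open whether the failure in Theorem 4.1(ii) occurs for the particular schedule $\ell_t=c\log t$ without burn-in.

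## 5 Examples of Policy Non-convergence

Let $f$ be a smooth vector field on $\mathbb R^m$ with $f(q)=-q$ for $\|q\|\ge1$. Any smooth dynamics on a bounded region takes this form after rescaling and a cutoff. A *trapping region* is a nonempty set $\mathcal O=\{\chi\le0\}$ in the unit ball, where $\chi$ is smooth and $\nabla\chi^\top f<0$ on $\{\chi=0\}$.

**Theorem 5.1 (Universality).** *For every such $f$ and every $\pi_{\min}\in(0,1/2)$, there is a two-armed environment with bounded contexts in $\mathbb R^{2m+1}$ and bounded rewards with the following properties. Run any index algorithm with the disjoint model. Let $\hat q_t$ consist of $m$ specified coordinates of $\hat\beta_{1,t}-\hat\beta_{2,t}$.*

*(i) Almost surely, there is a Lipschitz path $q(s)$ such that*
$$\hat q_t-q(\log t)\to0\qquad\text{and}\qquad\dot q(s)-f(q(s))\to0.$$

*(ii) For every trapping region $\mathcal O$, with positive probability $\hat q_t\in\mathcal O$ for all large $t$.*

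*(iii) $\mathbb P(\mathcal E)=1$. Hence $W_T\xrightarrow d\mathcal N(0,I)$ for every score satisfying Assumption 3.*

For example, take $m=2$, and let $\mathcal O$ be an annulus around an attracting cycle that contains no zero of $f$. If the policy converged, so would the running averages and $\hat q_t$, and by (i) the limit would be a zero of $f$. So with positive probability the policy has no limit, deterministic or random. By Theorem 4.2, Wald intervals are exact even conditionally on this event. Other choices of $f$ give invariant tori, strange attractors, or any finite number of competing limits.

## Appendix A. Additional Technical Lemmas

Constants $c,C$ may change from line to line, and notation introduced in a proof is local to it. The filtration $\mathcal F_t$ contains all variables up to round $t$, including potential outcomes and auxiliary randomness. We use the Hájek–Rényi inequality for martingale differences [17]: for positive nondecreasing $c_k$,
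$$\mathbb P\Big(\exists t:\Big\|\sum_{k\le t}\xi_k\Big\|\ge c_t\Big)\le\sum_k\frac{\mathbb E\|\xi_k\|^2}{c_k^2}.$$

Let $g_{a,t}=g_a(X_t,Y_t(a);\theta_a^*)$, $Z_t=(w_{a,t}g_{a,t})_a$ and $J=\mathrm{diag}(J_a)$. Put
$$M_T=\sum_{t\le T}Z_t,\qquad V_T=\frac1T\sum_{t\le T}\mathbb E[Z_tZ_t^\top\mid\mathcal F_{t-1}].$$
The matrix $V_T$ is block diagonal, bounded, and at least $\mathrm{diag}(\mathbb Eg_{a,t}g_{a,t}^\top)$.

**Lemma A.1.** *Under Assumptions 1–3, for any sequence of algorithms, the IPW-Z estimator exists and*
$$\sqrt T(\hat\theta-\theta^*)=-J^{-1}M_T/\sqrt T+o_p(1),\qquad\hat J-J\xrightarrow p0,\qquad\hat I-V_T\xrightarrow p0.$$

*Proof.* Let $k_t=k(X_t,Y_t(a))$ be integrable, and let $j\in\{1,2\}$. Truncating $k$ and using orthogonality of martingale differences gives
$$\frac1T\sum_{t\le T}\big(w_{a,t}^jk_t-\mathbb E[w_{a,t}^jk_t\mid\mathcal F_{t-1}]\big)\to0\quad\text{in }L^1.\tag{4}$$
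For $j=1$ the conditional mean is $\mathbb Ek$.

Both $g_a$ and $\nabla g_a$ are continuous in $\theta$ and have integrable envelopes. Cover $\Theta$ by finitely many balls on which their expected oscillation is small. Then (4) shows that the estimating function and its derivative converge uniformly on $\Theta$. Uniqueness of the root gives consistency, and hence $\hat J\to J$.

Since $\mathbb E\|M_T\|^2=O(T)$, integrating the derivative between $\theta^*$ and $\hat\theta$ gives the expansion. The same calculation shows that $\theta^*-J^{-1}M_T/T$ solves the estimating equation to the required order, which proves existence.

Finally, by Cauchy–Schwarz and the square-integrable envelope of $\nabla g_a$, replacing $\hat\theta$ by $\theta^*$ changes $\hat I$ by $o_p(1)$. Now apply (4) with $j=2$. ∎

**Lemma A.2.** *Suppose Assumptions 1, 2 and 4 hold.*

*(i) There is a compact set $\mathcal K_0\subset\{(G,b):G\succeq cI\}$ such that, for every algorithm, $\mathbb P(S_t\in\mathcal K_0\text{ for all }t\ge k)\ge1-C/k$.*

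*(ii) In the disjoint model, for each fixed $\beta$, almost surely*
$$\limsup_t\|X^\top(\hat\beta_{a,t}-\beta)\|_{L^2}\le\pi_{\min}^{-1/2}\|\mu_a(X)-X^\top\beta\|_{L^2},$$
*where the norms integrate over $X$ only.*

*Proof.* Write $S_t$ as the average of the conditional means of its summands plus an average of martingale differences with bounded variance. The first average is bounded, and its Gram component is at least $\pi_{\min}\sum_a\mathbb E\phi\phi^\top$. The Hájek–Rényi inequality with $c_t=c\max(t,k)$ proves (i).

The martingale average tends to zero almost surely. So $\hat\beta_{a,t}$ differs by $o(1)$ from the least squares projection of $\mu_a$ with weight $t^{-1}\sum_{k\le t}\pi_k(a\mid x)\in[\pi_{\min},1]$. Projection does not increase the weighted norm of $\mu_a-X^\top\beta$, which gives (ii). ∎

For the ridge state, $u_t=(\phi\phi^\top,\phi Y)-s$. Its second moment is bounded on $\mathcal K_0$, and
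$$\|F_t(s)-F_t(s')\|\le\|s-s'\|+C\,\mathbb E\|\pi_t(\cdot\mid X;s)-\pi_t(\cdot\mid X;s')\|_1.\tag{5}$$
So regularity needs to be checked only for the policy.

## Appendix B. Proofs of Main Theorems

### B.1 Proof of Theorem 3.1

Let $\Pi(s)$ be a measurable choice of nearest point of $\mathcal K$. Define the forecast
$$s_n^\circ=S_n,\qquad s_t^\circ=s_{t-1}^\circ+t^{-1}F_t(\Pi(s_{t-1}^\circ)),\qquad\pi_t^\circ=\pi_t(\cdot\mid\cdot\,;\Pi(s_{t-1}^\circ)).$$
These are $\mathcal H_n$-measurable. Let $\tau$ be the first $t\ge n$ with $S_t\notin\mathcal K$, and let $e_t=\|S_t-s_t^\circ\|$. If $S_t\in\mathcal K$, then $\|S_t-\Pi(s_t^\circ)\|\le2e_t$.

The variables $\xi_t=1\{\tau\ge t\}(u_t-F_t(S_{t-1}))$ are martingale differences with second moment at most $L^2$. By Doob's inequality,
$$\xi^*=\max_{n<t\le T}\Big\|\sum_{k=n+1}^t\frac{\xi_k}k\Big\|\quad\text{satisfies}\quad\mathbb E\xi^*\le\frac{2L}{\sqrt n}.$$
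For $n\le t\le\tau\wedge T$, regularity gives
$$e_t\le\xi^*+\eta\log\frac Tn+\sum_{k=n+1}^t\frac{2Le_{k-1}}k.$$
The discrete Gronwall inequality yields $e_t\le\{\xi^*+\eta\log(T/n)\}(T/n)^{2L}$. Using regularity once more,
$$\mathbb E\big[1\{\tau\ge t\}\,\|\pi_t(\cdot\mid X_t)-\pi_t^\circ(\cdot\mid X_t)\|_1\big]\le\Delta.\tag{6}$$

With fresh randomness, set $A_t^\circ=A_t$ with probability $\min\{1,\pi_t^\circ(A_t\mid X_t)/\pi_t(A_t\mid X_t)\}$. Otherwise draw $A_t^\circ$ from the normalized positive part of $\pi_t^\circ-\pi_t$. Given $\mathcal F_{t-1}$, $X_t$ and the current potential outcomes, $A_t^\circ$ has law $\pi_t^\circ(\cdot\mid X_t)$. It differs from $A_t$ with probability $\frac12\|\pi_t-\pi_t^\circ\|_1$.

The conditional law of the new round given $\mathcal F_{t-1}$ is thus $\mathcal H_n$-measurable, which proves (i). Also $\mathbb P(A_t\ne A_t^\circ,\tau\ge t)\le\Delta/2$, and $\mathcal G_T\subset\{\tau>T\}$, which proves (ii). ∎

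### B.2 Proof of Theorem 3.2

Choose $n$ as in (2). Define $w_{a,t}^\circ$ and $Z_t^\circ$ from the coupled experiment, and put
$$M^\circ=\sum_{n<t\le T}Z_t^\circ,\qquad V^\circ=T^{-1}\mathrm{Cov}(M^\circ\mid\mathcal H_n).$$
The variables $|w_{a,t}-w_{a,t}^\circ|$ and $|1/\pi_t(a\mid X_t)-1/\pi_t^\circ(a\mid X_t)|$ are bounded. By (6) and the coupling, their expectations on $\{\tau\ge t\}$ are at most $C\Delta$. If $Q_t$ denotes either one, then for every $R$,
$$\mathbb E[1\{\tau\ge t\}Q_t\|g_{a,t}\|^2]\le CR^2\Delta+C\,\mathbb E[\|g_{a,1}\|^21\{\|g_{a,1}\|>R\}].$$
The left side therefore tends to zero, uniformly in $n<t\le T$.

The terms $1\{\tau\ge t\}(Z_t-Z_t^\circ)$ are martingale differences, and $\mathbb E\|M_n\|^2=O(n)=o(T)$. It follows that
$$1_{\mathcal G_T}\|M_T-M^\circ\|/\sqrt T\xrightarrow p0,\qquad1_{\mathcal G_T}\|V_T-V^\circ\|\xrightarrow p0.$$
For large $T$, the eigenvalues of $V^\circ$ lie between two positive constants. Lemma A.1 now gives $1_{\mathcal G_T}(W_T-W_T^\circ)\xrightarrow p0$, where
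$$W_T^\circ=-(\Lambda J^{-1}V^\circ J^{-\top}\Lambda^\top)^{-1/2}\Lambda J^{-1}M^\circ/\sqrt T.$$

Given $\mathcal H_n$, this is a sum of independent centered vectors with total covariance $I$. Each summand is bounded by $CT^{-1/2}\sum_a\|g_{a,t}\|$. Lindeberg's condition therefore holds uniformly over the possible values of the forecast. Hence $\mathbb E[\psi(W_T^\circ)\mid\mathcal H_n]\to\mathbb E\psi(N)$ uniformly. This proves (3), and taking $B$ to be the whole space gives the first claim. ∎

### B.3 Proof of Theorem 4.1

**Part (i).** On $\mathcal K_0$ the ridge estimate is a Lipschitz function of the state, uniformly in $t$. Softmax and clipping are Lipschitz. By (5), the algorithm is $(C(1+\max_t\ell_{t,T}),0)$-regular on $\mathcal K_0$. Apply Lemma A.2(i) and Theorem 3.2.

**Part (ii).** Put $\kappa=1-2\pi_{\min}$, $\varsigma_1=1$ and $\varsigma_2=-1$. Let $N_{a,t}$ count the pulls of arm $a$, and set
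$$D_t=\sum_{k\le t}\varsigma_{A_k}X_kY_k,\qquad B_t=\sum_{k\le t}X_kY_k.$$
The difference of the two ridge slopes is
$$\hat\delta_t=\frac{D_t}2\Big(\frac1{\lambda+N_{1,t}}+\frac1{\lambda+N_{2,t}}\Big)+\frac{B_t(N_{2,t}-N_{1,t})}{2(\lambda+N_{1,t})(\lambda+N_{2,t})}.\tag{7}$$
After round $n=\lfloor\varepsilon T\rfloor$, the policy is $\pi_t(1\mid x)=\{1+\sigma(x\hat\delta_{t-1})\}/2$. Here $\sigma$ is odd, and $\sigma(u)=\min\{\kappa,\tanh(\ell_Tu/2)\}$ for $u\ge0$. By concavity,
$$\sigma(u)\ge\min(\kappa,\gamma u)\quad(u\ge0),\qquad\gamma=c_0c\log T,\qquad c_0=\frac\kappa{2\,\mathrm{artanh}\,\kappa}.$$
Since $\mathbb E[Y\mid X]=1$, the increment of $D_t$ has conditional mean $\sigma(\hat\delta_{t-1})$.

Fix an integer $k_0\ge2$ with $c_0c\log k_0\ge9$. Take $\varepsilon<1/(2k_0)$ and put $n'=k_0n$. Let $s=1$ if $D_n\ge0$, and $s=-1$ otherwise.

*Step 1: with probability tending to one, $\pi_t(1\mid x)=(1+s\kappa x)/2$ for all $n'<t\le T$.*

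Put $d_0=\sqrt T\gamma^{-1/8}$ and $m_0=T\gamma^{-3/4}$. Let $\xi_t$ be the centered increments of $sD_t$ after round $n$. The following events have probability tending to one.

- $|D_n|\ge d_0$, by the central limit theorem.
- $|B_t|$ and $|N_{1,t}-N_{2,t}|$ are at most $T^{0.6}$ for all $t\le T$. Both are martingales with bounded increments, the second because $\sigma$ is odd.
- $|\sum_{k=n+1}^t\xi_k|\le\frac{d_0}4\{1+(t-n)/m_0\}$ for all $n<t\le T$. By Hájek–Rényi, this fails with probability at most $64m_0/d_0^2=64\gamma^{-1/2}$.

Work on their intersection, with $T$ large. The second term of (7) is $O(T^{-0.8})$ for $n\le t\le T$. Hence $sD_t\ge d_0/2$ implies $s\hat\delta_t\ge sD_t/t$. Define
$$y_t=\frac{d_0}2+\frac12\sum_{k=n+1}^t\sigma(s\hat\delta_{k-1}).$$
We claim that $sD_t\ge y_t\ge d_0/2$ for $n\le t\le T$. This holds at $t=n$. If it holds before $t$, each summand of $y_t$ is at least $\min\{\kappa,\gamma d_0/(2T)\}\ge d_0/(2m_0)$. The bound on the noise then gives
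$$sD_t\ge\tfrac34d_0+\sum_{k=n+1}^t\sigma(s\hat\delta_{k-1})-\frac{d_0(t-n)}{4m_0}\ge y_t,$$
which proves the claim.

Consequently $x_t=y_t/t$ satisfies $s\hat\delta_t\ge x_t$ and
$$t\,x_t\ge(t-1)x_{t-1}+\tfrac12\min(\kappa,\gamma x_{t-1}).$$
For $\gamma\ge4$, once $x_t\ge\kappa/\gamma$ it remains so. Until then, $x_t\ge x_{t-1}\{1+\gamma/(4t)\}$. Moreover $x_n\ge1/T$, and
$$\prod_{n<t\le n'}\Big(1+\frac\gamma{4t}\Big)\ge k_0^{\gamma/9}\ge T.$$
So $x_t\ge\kappa/\gamma$ for all $t\ge n'$, and therefore $\sigma(s\hat\delta_t)=\kappa$. This completes Step 1.

*Step 2: the resulting bias.*

The target is $\theta_1^*=0$, and we keep only the first coordinate $Z_t=w_{1,t}X_tY_t$. Under the policy of Step 1, its variance is
$$v_s=\frac2{1+s\kappa}+\frac1{1-s\kappa}=\frac{3-s\kappa}{1-\kappa^2}.$$
On the event of Step 1, $|V_T-v_s|\le Ck_0\varepsilon$. Also, on that event, $M_T-M_{n'}$ coincides with the sum obtained by running this fixed policy with the same random inputs. Given $\mathcal H_{n'}$, the latter is an i.i.d. sum.

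By Lemma A.1, $W_T=M_T/\sqrt{TV_T}+o_p(1)$. Put $R=M_{n'}/\sqrt{(T-n')v_s}$. The central limit theorem and Taylor's formula give
$$\mathbb P(W_T\le z)\le\mathbb E\,\Phi(z-R)+C_zk_0\varepsilon+o(1)\le\Phi(z)-\Phi'(z)\,\mathbb ER+C_z'k_0\varepsilon+o(1),$$
where we used $\mathbb ER^2\le Ck_0\varepsilon$. The constants do not depend on $\varepsilon$.

The sign $s$ is $\mathcal H_n$-measurable and $M$ is a centered martingale, so
$$\mathbb E[M_{n'}v_s^{-1/2}]=\tfrac12\big(v_1^{-1/2}-v_{-1}^{-1/2}\big)\,\mathbb E[sM_n].$$
During the burn-in, the increments of $(M_t,D_t)$ are i.i.d. Their covariance and the variance of the $D$-increment both equal $3/2$. The bivariate central limit theorem and $L^2$-boundedness give $\mathbb E[sM_n]/\sqrt n\to\sqrt{3/\pi}$.

Since $v_1<v_{-1}$, we obtain $\liminf\mathbb ER\ge c_1\sqrt\varepsilon$ with $c_1>0$ independent of $\varepsilon$. For small $\varepsilon$, this term dominates $C_z'k_0\varepsilon$. ∎

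### B.4 Proofs of Theorem 4.2 and Corollary 4.3

The tie-free set is open. Exhaust it by compact sets $\mathcal R_k$, each contained in the interior of the next. Put $\beta(s)=G^{-1}b$ for $s=(G,b)$, and define
$$\mathcal K_k=\{s\in\mathcal K_0:\beta(s)\in\mathcal R_k\},\qquad\mathcal E_k=\{S_t\in\mathcal K_k\text{ for all }t\ge k\}.$$
By Lemma A.2(i), $\mathcal E_k\uparrow\mathcal E$ up to a null set.

Fix $k$ and $s,s'\in\mathcal K_k$. Each index computed at $s$ differs from $\phi^\top\beta(s')$ by at most
$$r=C\{\|s-s'\|+1/t+\alpha_t(1+\|N_t\|)/\sqrt t\},$$
and $r$ is independent of $X$. The maximizer is the greedy arm at $\beta(s')$ unless two of the greedy indices are within $2r$ of each other. By compactness of $\mathcal R_k$, this has probability at most $C_k\mathbb Er$. Writing $\pi^{\mathrm{gr}}$ for the clipped greedy policy, we get
$$\mathbb E\|\pi_t(\cdot\mid X;s)-\pi^{\mathrm{gr}}(\cdot\mid X;\beta(s'))\|_1\le C_k\{\|s-s'\|+(1+\alpha_t)/\sqrt t\}.\tag{8}$$
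Apply (8) to the pairs $(s,s')$ and $(s',s')$, and use (5). The algorithm is then $(C_k',O(T^{-\nu/2}))$-regular on $\mathcal K_k$.

Given $\varepsilon>0$, choose $j$ and $B'\in\mathcal H_j$ with $\mathbb P(B'\triangle(B\cap\mathcal E_k))\le\varepsilon$. For large $T$ we have $\mathcal E_k\subset\mathcal G_T$, so $\mathbb P(B'\setminus\mathcal G_T)\le\varepsilon$. By (3),
$$\limsup_T\big|\mathbb E[1_{B\cap\mathcal E_k}\{\psi(W_T)-\mathbb E\psi(N)\}]\big|\le4\|\psi\|_\infty\varepsilon.$$
Letting $\varepsilon\to0$ and then $k\to\infty$ proves Theorem 4.2.

In case (a) of the corollary, every $\beta\ne0$ is tie-free. The martingale strong law gives
$$\liminf_t\hat b_t^{(j)}\ge\pi_{\min}\sum_a\mathbb E[\phi^{(j)}(X,a)Y(a)]>0.$$
Since $\hat G_t$ is bounded, $\hat\beta_t$ eventually stays away from zero. In case (b), Lemma A.2(ii) and the triangle inequality keep the coefficients of different arms apart. ∎

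### B.5 Proof of Proposition 4.4

We use the notation of B.3. The pairs $(X_t,\varsigma_{A_t}e_t)$ are i.i.d. We may generate the experiment by drawing this whole sequence first and then drawing the actions from the policy. Let $\mathcal D$ be the $\sigma$-field of that sequence. Then $D_t$ is a $\mathcal D$-measurable symmetric random walk, and $Z_t=w_{1,t}(D_t-D_{t-1})$. Hence
$$\mathbb E[M_T\mid\mathcal D]=D_T.$$

The difference between the two indices at context $x$ is
$$x\hat\delta_{t-1}+\alpha_t\{(\lambda+N_{1,t-1})^{-1/2}-(\lambda+N_{2,t-1})^{-1/2}\}.$$
Averaging over $x=\pm1$ shows that the drift of $N_{1,t}-N_{2,t}$ never points away from zero. Looking back to its last zero, its absolute value is at most $1$ plus twice the running maximum of the absolute value of its martingale part. This is $O_p(\sqrt T)$ uniformly in $t\le T$.

Fix $\varepsilon>0$. Uniformly on $[\varepsilon T,T]$, the bonus difference is then $o_p(T^{-1/2})$, and (7) gives $\hat\delta_t=2D_t/t+O_p(1/T)$. By Donsker's theorem, $\pi_t(1\mid1)=(1+\kappa\,\mathrm{sgn}D_{t-1})/2$ in all but $o_p(T)$ rounds.

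Let $\Gamma_T$ be the fraction of rounds with $D_t>0$, and put
$$v(\gamma)=\frac\gamma{1+\kappa}+\frac{1-\gamma}{1-\kappa}.$$
Then $V_T-v(\Gamma_T)\xrightarrow p0$, so $W_T=M_T/\sqrt{Tv(\Gamma_T)}+o_p(1)$. The leading term is bounded in $L^2$, and its mean is
$$\mathbb E\frac{D_T}{\sqrt{Tv(\Gamma_T)}}\to2^{-1/2}\,\mathbb E[\mathsf B_1v(\Gamma)^{-1/2}].$$
Here $\mathsf B$ is Brownian motion and $\Gamma$ is the time it spends positive in $[0,1]$.

Given the Brownian bridge, $v(\Gamma)^{-1/2}$ is a nondecreasing, nonconstant function of the independent variable $\mathsf B_1$. The limiting mean is therefore strictly positive. By uniform integrability, a standard normal limit is impossible. ∎

### B.6 Proof of Theorem 5.1

The construction rests on one observation. With symmetric contexts, each arm contributes a gradient field multiplied by its inverse Gram matrix. Two different Gram matrices can combine gradients into a field that is not a gradient. Keep $\kappa$ and $\varsigma_a$ as in B.3, and put $\epsilon=\kappa/2$.

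*Step 1: two potentials.*

The field $h(q)=f(q)+q$ is smooth and compactly supported. Write $z=(q,p)\in\mathbb R^{2m}$, and let $\Omega$ be the symmetric matrix that swaps $q$ and $p$. With $M_0=2\sup_q\sum_{i,j}|\partial_ih_j(q)|$, define
$$U_1(z)=\sum_jh_j(q)\sin p_j,\qquad U_0(z)=-M_0\sum_j\log\cosh p_j,\qquad\Psi=\Omega\nabla U_1+\nabla U_0.$$
The two blocks of $\Psi$ are
$$\Psi_q=(h_j(q)\cos p_j)_j,\qquad\Psi_p=\sum_j\nabla h_j(q)\sin p_j-M_0(\tanh p_j)_j.$$
Since $\tanh x\ge\frac12\min(1,x)$ for $x\ge0$,
$$p^\top\Psi_p\le\tfrac12M_0\|p\|_\infty\min(1,\|p\|_\infty)-M_0\|p\|_\infty\tanh\|p\|_\infty\le0.\tag{9}$$
Set $H_a=\frac12(1-\epsilon^2)(U_0+\varsigma_aU_1/\epsilon)$. Because $(I-\varsigma_a\epsilon\Omega)^{-1}=(I+\varsigma_a\epsilon\Omega)/(1-\epsilon^2)$,
$$\sum_a(I-\varsigma_a\epsilon\Omega)^{-1}\nabla H_a=\Psi.\tag{10}$$

There are a random unit vector $v$ and random functions $\psi_1,\psi_2$, defined jointly, such that
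$$H_a(z)=\mathbb E\,\psi_a(v^\top z),\qquad|\psi_a(0)|,\ |\psi_a'|,\ |\psi_a''|\le C.$$
To see this, apply Fourier inversion to each $h_j$ and use the product-to-sum formula. This writes $U_1$ as $\int\sin(\omega^\top z+\vartheta)\,d\mathsf m$, for a positive measure $\mathsf m$ supported on $\|\omega\|\ge1$ with $\int\|\omega\|^2d\mathsf m<\infty$. Sample $(\omega,\vartheta)$ with probability proportional to $\|\omega\|^2\mathsf m$. Take $v=\omega/\|\omega\|$ and a constant multiple of $\|\omega\|^{-2}\sin(\|\omega\|y+\vartheta)$ as the function of $y$. Finally, mix this distribution with the $m$ coordinate functions that make up $U_0$.

*Step 2: the environment.*

Let $D\ge R\ge1$ be parameters to be fixed below. In Steps 2 and 3, constants $C$ do not depend on them. The context is of three types, each with probability $1/3$.

- **Probe:** $X=\zeta\,(-w/D,v)$, where $\zeta$ is a random sign and $w$ is uniform on $[-R,R]$. Here $\zeta$, $w$ and $(v,\psi_1,\psi_2)$ are independent.
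- **Anchor for arm $a\in\{1,2\}$:** $X=\varsigma_a(1,u)$, where $u=C_a^{1/2}\zeta'$, the vector $\zeta'$ has independent random signs, and
$$C_a=3\big(I-\tfrac16\mathbb Evv^\top-\tfrac12\varsigma_a\Omega\big)\succeq I.$$

The rewards are
$$Y(a)=\theta_a^\top X+\frac{6R}\kappa\,\psi_a''(w)\,1\{\text{probe}\}+e_a,$$
where the $e_a$ are independent and uniform on $[-N_0,N_0]$, with $N_0=1+\sup\|X\|\cdot\sup_{\|q\|\le1}\|f(q)\|$. The vectors $\theta_a$ are chosen in Step 3.

*Step 3: the mean dynamics.*

Write $\delta=\beta_1-\beta_2=(\delta_0,z)$ and $\varrho=\delta_0/D$. The clipped greedy policy is $\{1+\varsigma_a\kappa\,\mathrm{sgn}(X^\top\delta)\}/2$. Suppose that
$$\varrho\in[\tfrac12,2]\quad\text{and}\quad\delta_0+u^\top z\ge1\ \text{ for every anchor vector }u.\tag{11}$$
Then each anchor favors its own arm. Each arm also receives half the mass of every pair of opposite probes. So the expected Gram matrix of arm $a$ does not depend on $\delta$. By the choice of $C_a$, it equals
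$$G_a^*=\mathrm{diag}(\omega_0,\ I-\varsigma_a\epsilon\Omega),\qquad\omega_0=\frac13+\frac{R^2}{18D^2}.$$
In particular, $\mathbb EXX^\top=G_1^*+G_2^*\succeq\frac23I$.

Averaging over $\zeta$, the mean of $1\{A=a\}XY$ is
$$m_a(\delta)=G_a^*\theta_a+\varsigma_aR\,\mathbb E\big[\mathrm{sgn}(v^\top z/\varrho-w)\,(-w/D,v)\,\psi_a''(w)\big].$$
Let $[y]$ denote $y$ truncated to $[-R,R]$, and put $k_a(y)=\psi_a(y)-y\psi_a'(y)$, so that $k_a'=-y\psi_a''$. For any continuously differentiable $k$,
$$R\,\mathbb E_w[\mathrm{sgn}(y-w)k'(w)]=k([y])-\tfrac12\{k(R)+k(-R)\}.$$
Apply this to $\psi_a'$ and to $k_a$. We obtain
$$\mathcal V(\delta):=\sum_a\varsigma_a(G_a^*)^{-1}m_a(\delta)-\delta=\theta_1-\theta_2+c^*-\delta+\big(\Psi_0^R(z/\varrho),\Psi^R(z/\varrho)\big).$$
Here $c^*$ does not depend on $\delta$ or the $\theta_a$, it satisfies $\|c^*\|\le C$, and
$$\Psi^R(z)=\sum_a(I-\varsigma_a\epsilon\Omega)^{-1}\mathbb E[\psi_a'([v^\top z])\,v],\qquad\Psi_0^R(z)=\frac1{D\omega_0}\sum_a\mathbb E\,k_a([v^\top z]).$$
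Both functions are Lipschitz, and $\|\Psi^R\|\le C_1$ for a constant $C_1\ge1$ that does not depend on $R$ or $D$. For $\|z\|\le R$, identity (10) gives
$$\Psi^R=\Psi,\qquad\Psi_0^R=\frac{1-\epsilon^2}{D\omega_0}\,(U_0-z^\top\nabla U_0)=O(\|p\|).\tag{12}$$

Take $\theta_2=0$, $\theta_1=(D,0)-c^*$ and $R=4C_1$. By Lemma A.2(ii), whatever the policy, $\hat\delta_t=\hat\beta_{1,t}-\hat\beta_{2,t}$ satisfies
$$\limsup_t\|\hat\delta_t-(D,0)\|\le C_2R\quad\text{almost surely},$$
where $C_2\ge1$ does not depend on $D$. Choose $D$ so large that (11) holds on the ball $\mathfrak B$ of radius $2C_2R$ around $(D,0)$.

On $\mathfrak B$, anchors satisfy $|X^\top\delta|\ge1$, and probes satisfy $\mathbb P(|X^\top\delta|\le r)\le2r/R$. So every $\beta$ whose difference $\delta$ is interior to $\mathfrak B$ is tie-free. This proves (iii).

*Step 4: proof of (i).*

By (8), the policy is eventually within $o(1)$ of the clipped greedy policy at $\hat\delta_{t-1}$, in $L^1$ over contexts. The martingale strong law gives $\hat G_{a,t}\to G_a^*$. Hence $d_t=\sum_a\varsigma_a(G_a^*)^{-1}\hat b_{a,t}$ satisfies $d_t-\hat\delta_t\to0$. Since $d_t$ is a running average,
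$$d_t=d_{t-1}+t^{-1}\{\mathcal V(d_{t-1})+\xi_t+o(1)\},$$
with bounded martingale differences $\xi_t$.

The series $\sum\xi_t/t$ converges almost surely. Interpolate $d_t+\sum_{k>t}\xi_k/k$ linearly in $s=\log t$. This gives a Lipschitz path $\delta(s)=(\delta_0,q,p)$ with $\hat\delta_t-\delta(\log t)\to0$ and $\dot\delta=\mathcal V(\delta)+o(1)$ almost everywhere.

First, $\dot z=-z+\Psi^R(z/\varrho)+o(1)$ gives $\limsup\|z\|\le C_1$. So eventually $\|z/\varrho\|\le R$, and (12) applies. Using (9), we then obtain
$$\frac d{ds}\|p\|\le-\|p\|+o(1),\qquad\dot\delta_0=D-\delta_0+O(\|p\|)+o(1),\qquad\dot q=-q+\Psi_q(z/\varrho)+o(1).\tag{13}$$
It follows in turn that $p\to0$, that $\varrho\to1$, and that $\dot q=-q+h(q)+o(1)=f(q)+o(1)$. This proves (i), with $\hat q_t$ the $q$-block of $\hat\delta_t$.

*Step 5: proof of (ii).*

For small $c>0$, the set $\mathcal O'=\{\chi\le-c\}$ is again a trapping region, and it lies in the interior of $\mathcal O$. Fix an interior point $q_0$ of $\mathcal O'$, and put $\delta^\circ=(D,q_0,0)$. Then $\mathcal V(\delta^\circ)=(0,f(q_0),0)$.

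Consider a modified experiment. It always uses the clipped greedy policy at $\delta^\circ$, and it replaces $e_1$ by $-X^\top\mathcal V(\delta^\circ)$ plus a uniform variable on $[-1,1]$. By clipping and the choice of $N_0$, the law of its first $n$ rounds is absolutely continuous with respect to the actual law. In the modified experiment, the law of large numbers gives $\hat G_{a,n}\to G_a^*$ and $d_n\to\delta^\circ$. Therefore, for every $\rho>0$ and all large $n$, the actual experiment satisfies
$$\|d_n-\delta^\circ\|+\sum_a\|\hat G_{a,n}-G_a^*\|\le\rho$$
with positive probability.

Now let $\xi_t$ denote the martingale differences of the joint running average $(d_t,\hat G_{1,t},\hat G_{2,t})$. By Doob's inequality, given $\mathcal H_n$,
$$\sup_{t>n}\Big\|\sum_{k=n+1}^t\xi_k/k\Big\|\le\rho$$
with probability at least $1-C/(n\rho^2)$. For large $n$, the two events therefore hold together with positive probability. Take $n$ also so large that $(1+\alpha_t)/\sqrt t\le\rho$ for all $t\ge n$.

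On the intersection of these events, subtract the partial sums of the noise and interpolate in $\log t$. Stop the resulting path when $q$ leaves $\mathcal O'$, or when one of $\|p\|$, $|\delta_0-D|$ and $\|G_a-G_a^*\|$ exceeds a small fixed constant.

Before that time, (8) gives $\dot G_a=G_a^*-G_a+O(\rho)$, so $G_a-G_a^*=O(\rho)$. Hence $\hat\delta_t-d_t=O(\rho)$, and (13) holds with $O(\rho)$ in place of $o(1)$. It follows that $\|p\|=O(\rho)$, $|\delta_0-D|=O(\rho)$ and $\dot q=f(q)+O(\rho)$. The implied constants do not depend on $n$ or $\rho$.

For small $\rho$, the three error terms stay below their threshold. The path $q$ cannot cross the boundary of $\mathcal O'$, because $\nabla\chi^\top f$ is bounded above by a negative constant there. So the path is never stopped. For all $t\ge n$, the point $\hat q_t$ is within $O(\rho)$ of $\mathcal O'$, and therefore lies in $\mathcal O$. ∎
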